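\documentclass[nonacm]{acmart}

\usepackage{braket}
\usepackage{tikz}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CCZ}{\mathrm{CCZ}}
\newcommand{\cn}[2]{#1{\to}#2}
\newcommand{\xo}{{\oplus}}

\begin{document}

\title{A depth-optimal T-depth one Toffoli gate for 2D square lattice architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Clifford+T circuit for the Toffoli gate that has T-depth one and total depth seven, and whose CNOTs all act between neighbours on a 2D square lattice. We prove that depth six is impossible for any T-depth, any connectivity and any number of ancillae. Among all unitary circuits of T-depth one, ours also has the fewest T gates, ancillae, CNOTs and CNOT layers. A second circuit reaches T-depth one and depth eleven on a line, and hence on the heavy-hex lattice. No T-depth one circuit on a line or a tree is shallower.
\end{abstract}

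\maketitle

\section{Introduction}

Adders, memory look-ups and search oracles are built from Toffoli gates, which are commonly compiled to the Clifford+T gate set. Any saving in this decomposition is repeated throughout the computation.

Many architectures offer CNOTs only between neighbouring qubits. A decomposition that ignores this has to be routed with SWAP gates, which add CNOTs and depth. The question is therefore how much more a Toffoli gate costs on a lattice than with all-to-all connectivity. We measure the cost by the depth, the T-depth, the T-count, the number of ancillae, and the numbers of CNOTs and CNOT layers.

Amy et al.~\cite{amy} found an ancilla-free decomposition of depth 8 on a triangle of qubits. Selinger~\cite{selinger} reached T-depth one and depth 7 with four ancillae and 16 CNOTs. Five of the connections in his circuit form a cycle, so it does not embed in the square lattice, which is bipartite. Paler, Dobbs and Friedman~\cite{paler} gave a SWAP-free square-lattice circuit with three ancillae, T-depth two and depth 8, counting a multi-target CNOT as one gate. They considered T-depth one incompatible with the lattice, and left the heavy-hex layout for future work. On a line, there is an ancilla-free circuit of depth 12~\cite{duckering,paler}. More recently, Bhaumik et al.~\cite{bhaumik} matched the known decompositions to layouts that support their CNOTs. Other cost models have also been studied: four CZ layers suffice on a square if one-qubit gates are not counted~\cite{nakanishi}, and four T gates suffice if measurements are allowed~\cite{jones}.

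The lower bounds on depth and T-count that we know to be tight restrict the circuit. The searches in~\cite{amy,gosset} establish depth 8 and T-count 7 without ancillae, and the T-count bound in~\cite{mazumder} allows ancillae but no internal Hadamard gates.

We show that, at T-depth one, the square lattice costs nothing. Our circuit has T-depth one and depth 7, and needs neither SWAPs nor multi-target CNOTs (Table~\ref{tab:compare}). It is a rewiring of Selinger's construction with the same gate counts. Most of the paper proves matching lower bounds, which allow arbitrarily many ancillae and Hadamard gates anywhere. To our knowledge, the minimum depth of the Toffoli gate with ancillae had not been determined even for all-to-all connectivity. We also determine the minimum depth at T-depth one on a line.

\begin{table}[!h]
\caption{Unitary Toffoli decompositions with seven T gates. The starred depth counts a multi-target CNOT as one gate.}
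\label{tab:compare}
\begin{tabular}{llccc}
\toprule
Circuit & Connectivity & Ancillae & T-depth & Depth\\
\midrule
Amy et al.~\cite{amy} & triangle & 0 & 4 & 8\\
Selinger~\cite{selinger} & contains a 5-cycle & 4 & 1 & 7\\
\midrule
Paler et al.~\cite{paler} & square lattice & 3 & 2 & $8^*$\\
This work, Fig.~\ref{fig:square} & square lattice & 4 & \textbf{1} & \textbf{7}\\
This work, variant of Fig.~\ref{fig:square} & square lattice & 3 & 2 & \textbf{7}\\
\midrule
Duckering et al.~\cite{duckering} & line & 0 & $>1$ & 12\\
This work, Fig.~\ref{fig:line} & line & 4 & \textbf{1} & \textbf{11}\\
\bottomrule
\end{tabular}
\end{table}

\section{Methods}

A \emph{circuit} is a sequence of layers, each consisting of gates on disjoint wires. The gates are CNOT, $T$, $T^\dagger$ and the one-qubit Clifford gates. There are no measurements. The \emph{depth} is the number of layers, the \emph{T-depth} is the number of layers containing $T$ or $T^\dagger$, and a \emph{CNOT layer} is a layer containing a CNOT. A \emph{Toffoli circuit} implements the Toffoli gate on controls $c_1,c_2$ and target $t$ exactly, up to a global phase, with ancillae that start and end in $\ket0$. We write $\cn{p}{q}$ for the CNOT with control $p$ and target $q$.

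The Toffoli gate equals $H_t\,\CCZ\,H_t$, where $\CCZ\ket{xyz}=(-1)^{xyz}\ket{xyz}$. Following~\cite{selinger}, we use the identity
\begin{equation}\label{eq:phase}
4xyz=x+y+z-(x\oplus y)-(x\oplus z)-(y\oplus z)+(x\oplus y\oplus z)
\end{equation}
for bits $x,y,z$, and place the seven parities on seven wires at once. The circuit in Fig.~\ref{fig:square} does this in two parts: 1) the four parities containing $z$ are formed around one plaquette of the lattice; 2) the three remaining wires first feed $x$ and $y$ into this plaquette, and then form $x$, $y$ and $x\oplus y$. The control $c_1$ is itself the target of a CNOT, and its value is kept on $a_4$. The circuit in Fig.~\ref{fig:line} produces the same parities on a line.

\begin{figure}[!h]
\centering
\begin{tabular}{clccccccc}
\toprule
Layer & Gates & $c_1$ & $c_2$ & $t$ & $a_1$ & $a_2$ & $a_3$ & $a_4$\\
\midrule
1 & $H_t,\ \cn{c_1}{a_1},\ \cn{c_2}{a_3}$ & $x$ & $y$ & $z$ & $x$ & $0$ & $y$ & $0$\\
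2 & $\cn{t}{a_1},\ \cn{c_1}{a_4},\ \cn{a_3}{a_2}$ & $x$ & $y$ & $z$ & $x\xo z$ & $y$ & $y$ & $x$\\
3 & $\cn{t}{a_2},\ \cn{a_1}{a_3},\ \cn{c_2}{c_1}$ & $x\xo y$ & $y$ & $z$ & $x\xo z$ & $y\xo z$ & $x\xo y\xo z$ & $x$\\
4 & phase gates & $T^\dagger$ & $T$ & $T$ & $T^\dagger$ & $T^\dagger$ & $T$ & $T$\\
5--7 & layers 3, 2, 1 &&&&&&&\\
\bottomrule
\end{tabular}

\medskip
\begin{tikzpicture}[scale=1.15,q/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[q,fill=black!15] (t) at (0,1) {$t$};
\node[q] (a1) at (1,1) {$a_1$};
\node[q,fill=black!15] (c1) at (2,1) {$c_1$};
\node[q] (a4) at (3,1) {$a_4$};
\node[q] (a2) at (0,0) {$a_2$};
\node[q] (a3) at (1,0) {$a_3$};
\node[q,fill=black!15] (c2) at (2,0) {$c_2$};
\draw (t)--(a1)--(c1)--(a4) (a2)--(a3)--(c2) (t)--(a2) (a1)--(a3) (c1)--(c2);
\end{tikzpicture}
\caption{The square-lattice circuit and its layout. Rows 1--3 list the wire values after each layer, where $z$ is the basis value of $t$ after the Hadamard gate. Each edge carries one CNOT before the T layer and one after it.}
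\label{fig:square}
\end{figure}

\begin{figure}[!h]
\centering
\begin{tabular}{clccccccc}
\toprule
Layer & Gates & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
1 & $H_t,\ \cn45$ & $0$ & $x$ & $y$ & $z$ & $z$ & $0$ & $0$\\
2 & $\cn34,\ \cn56$ & $0$ & $x$ & $y$ & $y\xo z$ & $z$ & $z$ & $0$\\
3 & $\cn23,\ \cn45,\ \cn67$ & $0$ & $x$ & $x\xo y$ & $y\xo z$ & $y$ & $z$ & $z$\\
4 & $\cn21,\ \cn34,\ \cn56$ & $x$ & $x$ & $x\xo y$ & $x\xo z$ & $y$ & $y\xo z$ & $z$\\
5 & $\cn32,\ \cn45$ & $x$ & $y$ & $x\xo y$ & $x\xo z$ & $x\xo y\xo z$ & $y\xo z$ & $z$\\
6 & phase gates & $T$ & $T$ & $T^\dagger$ & $T^\dagger$ & $T$ & $T^\dagger$ & $T$\\
7--11 & layers 5, 4, 3, 2, 1 &&&&&&&\\
\bottomrule
\end{tabular}
\caption{The circuit on a line of seven qubits. The data occupy wires 2, 3 and 4, with basis values $x,y,z$ after the Hadamard gate. Since $\CCZ$ is symmetric, the target $t$ can be wire 2 or wire 3.}
\label{fig:line}
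\end{figure}

\begin{theorem}\label{thm:circuits}
Fig.~\ref{fig:square} is a Toffoli circuit on the square lattice with depth 7 and 16 CNOTs in six layers. Fig.~\ref{fig:line} is a Toffoli circuit on a line with depth 11 and 22 CNOTs. Both have T-depth one, T-count seven and four ancillae.
\end{theorem}

\begin{proof}
In each row, the gates are disjoint and the CNOTs join neighbours. Between the two Hadamard gates, the CNOTs compute the listed parities. By~\eqref{eq:phase}, the T layer multiplies the basis state by $e^{i\pi\cdot4xyz/4}=(-1)^{xyz}$. The mirrored CNOTs restore all wires. This is $\CCZ$, and the Hadamard gates turn it into the Toffoli gate.
\end{proof}

If only three ancillae are available, delete $a_4$ and its three gates from Fig.~\ref{fig:square}, and apply $T$ to $c_1$ in layer 2, where it holds $x$. This variant fills a $2\times3$ block and has T-depth two, depth 7 and 14 CNOTs.

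\section{Results}

No qubit in Fig.~\ref{fig:square} has more than three partners, and the placement of the data is flexible. The sites of $c_1$ and $a_1$ can be exchanged, because both hold $x$ after layer 1. The control $c_2$ can start anywhere in the bottom row, because two layers suffice to copy it along that row. The layout can also be chained. A copy shifted one site up and two sites left overlaps the original in a single site, where its $c_2$ is the original $t$. Hence $m$ Toffoli gates, each with its target controlling the next, run without SWAPs in depth $7m$ and T-depth $m$.

We now show that the circuits are optimal.

\subsection{There is no Toffoli circuit of depth six}

The bound holds even if we only ask for the AND of two classical bits, allow garbage on the other wires, and allow $Z$-rotations by any angle.

\begin{theorem}\label{thm:depth}
Consider a circuit of depth at most six, on any number of wires, made of CNOTs between arbitrary pairs, one-qubit Clifford gates and one-qubit diagonal gates. Suppose that for all bits $x,y$ the input $\ket{x,y,0,\dots,0}$ leaves a fixed output wire in the state $\ket{f(x,y)}$. Then $f$ is affine over $\F$. In particular, every Toffoli circuit has depth at least seven, and so does every circuit for a relative-phase Toffoli gate.
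\end{theorem}

We push the input forward through two layers and pull the output observable back through four. Expanding a pulled-back observable in Pauli operators is also the method of Selinger's bound for $THT$~\cite{selinger}.

An \emph{observable} will mean a Hermitian unitary $B$. Its Pauli expansion $B=\sum_R b_RR$ has real coefficients with $\sum_R b_R^2=1$. The $R$ with $b_R\neq0$ are its \emph{terms}. Call $B$ \emph{small} if it has at most three terms, or four terms of which two anticommute. Clifford conjugation preserves smallness. If $B$ has exactly two terms, then $B^2=I$ forces them to anticommute. Therefore a tensor product of two observables with at most two terms each is small.

\begin{lemma}\label{lem:small}
Let $B$ be small, let $P,Q$ be Pauli operators, and let $\ket\phi$ be a state. If each $P^xQ^y\ket\phi$ is an eigenvector of $B$ with eigenvalue $(-1)^{f(x,y)}$, then $f$ is affine.
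\end{lemma}

\begin{proof}
Conjugation by $P^xQ^y$ multiplies a Pauli operator $R$ by a character $\chi_R(x,y)$ of $\F^2$. With $e_R=\bra\phi R\ket\phi$ we get $(-1)^f=\sum_R b_Re_R\chi_R$. If $f$ is not affine, all four Fourier coefficients of $(-1)^f$ are $\pm1/2$. Then $B$ has four terms, each with $|b_Re_R|=1/2$. So $\sum b_R^2e_R^2=1=\sum b_R^2$, and $e_R=\pm1$ for every term. Thus $\ket\phi$ is an eigenvector of two anticommuting Pauli operators, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Pad the circuit with identities to depth six.

\emph{The state.} After layer 1, each wire is in an eigenstate of a fixed Pauli operator, with eigenvalue $(-1)^{\ell(x,y)}$ for some affine $\ell$. Up to a phase, this is a fixed stabilizer state acted on by $X^\ell$ (for a $Z$ eigenstate) or by $Z^\ell$ (otherwise). A diagonal gate in layer 2 contributes only a phase in the first case, and commutes with $Z^\ell$ in the second. A Clifford gate maps Pauli operators to Pauli operators and stabilizer states to stabilizer states. A two-qubit stabilizer state is either a product or maximally entangled. So the state after layer 2 is, up to a phase,
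\begin{equation}\label{eq:blocks}
\bigotimes_b P_b^xQ_b^y\ket{\phi_b}.
\end{equation}
Here the blocks $b$, the Pauli operators $P_b,Q_b$ and the states $\ket{\phi_b}$ do not depend on $x,y$. Each block is a single wire or a maximally entangled pair.

\emph{The observable.} Let $B_6$ be $Z$ on the output wire, and let $B_{k-1}=L_k^\dagger B_kL_k$, where $L_k$ is layer $k$. The state~\eqref{eq:blocks} is an eigenvector of $B_2$ with eigenvalue $(-1)^{f(x,y)}$. Write $E,E'$ for one-wire observables of the form $aX+bY$. A diagonal gate fixes $I$ and $Z$ and preserves this form. We ignore signs and omit identity factors.

The operator $B_5$ is a one-wire Pauli operator or $Z\otimes Z$. CNOTs and diagonal gates map products of $Z$'s to products of $Z$'s. Hence $B_4$ is a single $E$, or a Pauli operator of weight two, or a Pauli operator with at most one factor from $\{X,Y\}$. A CNOT maps an $E$ on its control to $E\otimes X$, and an $E$ on its target to $aX\otimes I+bY\otimes Z$. So $B_3$ has one of four forms:
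\begin{enumerate}
\item a traceless one-wire observable;
\item $aX\otimes I+bY\otimes Z$;
\item $E\otimes E'$;
\item a tensor product of Pauli operators and at most one $E$.
\end{enumerate}

In case 1, $B_2$ has at most three terms. In cases 2 and 3, conjugate first by the diagonal gates of layer 3. The terms then lie in $\{X,Y\}\otimes\{I,Z\}$ and $\{X,Y\}\otimes\{X,Y\}$ respectively, so the result is small. The other gates of the layer are Clifford. In these three cases $B_2$ is therefore small, and Lemma~\ref{lem:small} applies.

In case 4, $B_2$ is a tensor product of observables with at most two terms each. All of them act on one wire, except possibly one two-wire factor $M$, which arises when $E$ meets a CNOT. If $M$ is a product of one-wire observables, split it; its factors again have at most two terms. Otherwise, merge the blocks of~\eqref{eq:blocks} that meet $M$ into one block.

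Now the state and $B_2$ both factor over the blocks. The expectations on the blocks lie in $[-1,1]$ and their product is $\pm1$. So each block is in an eigenstate of its part of $B_2$, with some eigenvalue $(-1)^{f_b(x,y)}$, and $f=\bigoplus_bf_b$. If a block carries at most two factors, its observable is small and $f_b$ is affine by Lemma~\ref{lem:small}.

The only other possibility is a merged block of four wires, in which the two wires of $M$ are maximally entangled with two further wires. On a maximally entangled pair, a unitary on one wire acts as some unitary on the other. Moving the two one-wire factors across in this way, we find unitaries $F,F'$ on the wires of $M$ such that $M(F\otimes F')$ fixes the state up to sign. The reduced state on these two wires has full rank, so $M(F\otimes F')=\pm I$. Then $M$ is a product, contrary to our choice. Hence every $f_b$ is affine, and so is $f$.

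A Toffoli gate with target $\ket0$ gives $f=xy$, with or without relative phases, and this function is not affine.
\end{proof}

\subsection{The cost of T-depth one}

\begin{theorem}\label{thm:tone}
Every Toffoli circuit of T-depth one has
\begin{enumerate}
\item[(a)] at least seven $T$ or $T^\dagger$ gates and at least four ancillae;
\item[(b)] at least six CNOT layers;
\item[(c)] depth at least seven, even if a multi-target CNOT counts as one gate;
\item[(d)] depth at least eleven, if its CNOTs follow the edges of a tree;
\item[(e)] at least 16 CNOTs.
\end{enumerate}
\end{theorem}

Fig.~\ref{fig:square} meets (a), (b), (c) and (e) simultaneously, and Fig.~\ref{fig:line} meets (d).

Fix such a circuit. Let $C$ be the Clifford circuit before the T layer, let $J$ be the set of wires with a $T$ or $T^\dagger$, and put $D=\prod_{j\in J}T_j$. Since $T^\dagger=S^\dagger T$, the whole circuit is $C'DC$ for a Clifford operator $C'$, into which we absorb the global phase. Let $\iota$ append the ancillae in $\ket0$, and define the isometries $V=C\iota H_t$ and $V'=C'^\dagger\iota H_t$. Correctness of the circuit reads
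\begin{equation}\label{eq:correct}
DV=V'\,\CCZ .
\end{equation}

The \emph{$X$-part} of a Pauli operator proportional to $X^uZ^s$ is the bit string $u$. Let $G$ and $G'$ be the stabilizer groups of $V\ket{+++}$ and $V'\ket{+++}$, and let $K$ and $K'$ be the linear spaces of their $X$-parts. The support of a stabilizer state in the computational basis is a coset of this space~\cite{dehaene}. The group $G$ is generated by the conjugates under $C$ of $X_{c_1}$, $X_{c_2}$, $Z_t$ and the ancilla $Z$'s. So each $P\in G$ satisfies $PV=VX^\alpha$ for a \emph{label} $\alpha\in\F^3$, and every label occurs. The same holds for $G'$ and $V'$.

Write $uv$ for the bitwise product, and $|u|$ for the number of ones of $u$ \emph{inside $J$}. Parity conditions like the following are familiar from codes with transversal T gates~\cite{campbell,rengaswamy}. We derive them for arbitrary $C$ and $C'$.

\begin{lemma}\label{lem:code}
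There is a linear map $\pi:K\to\F^3$ that sends the $X$-part of each $P\in G$ to its label. For all $u,v,w\in K$,
\[
|uv|\equiv0,\qquad |uvw|\equiv\det(\pi u,\pi v,\pi w)\pmod2 .
\]
\end{lemma}

\begin{proof}
Take $P\in G$ with $X$-part $u$ and label $\alpha$, and $Q\in G'$ with $X$-part $v$ and label $\beta$. By~\eqref{eq:correct}, $W=DPD^\dagger$ satisfies $WV'=V'\,\CCZ\,X^\alpha\,\CCZ$. The second difference of $b_1b_2b_3$ in the directions $\alpha,\beta$ is $(\alpha\times\beta)\cdot b$ plus a constant, where $\times$ is the cross product over $\F$. Therefore
\[
WQW^\dagger Q^\dagger\,V'=\pm V'Z^{\alpha\times\beta}.
\]
We can also compute this commutator wire by wire. On a wire of $J$ with $u_j=v_j=1$, it is the commutator of $(X\pm Y)/\sqrt2$ with $X$ or $Y$, which is $\pm iZ$. On every other wire it is $\pm I$. So the commutator is $\pm i^{|uv|}Z^s$, where $s$ is $uv$ restricted to $J$. Its square fixes $V'$, so $|uv|$ is even, and
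\begin{equation}\label{eq:z}
Z^sV'=\pm V'Z^{\alpha\times\beta}.
\end{equation}
Let $R\in G'$ have $X$-part $w$ and label $\gamma$. By~\eqref{eq:z}, $Z^s$ commutes with $R$ exactly when $Z^{\alpha\times\beta}$ commutes with $X^\gamma$. Hence $|uvw|\equiv\det(\alpha,\beta,\gamma)$.

It remains to identify $K$ with $K'$ and to match the labels. Choosing unit vectors for $\alpha,\beta$ in~\eqref{eq:z} gives strings $s_1,s_2,s_3$ with $Z^{s_k}V'=\pm V'Z_k$. Since $D$ and $\CCZ$ are diagonal, also $Z^{s_k}V=\pm VZ_k$. So in both groups, an element with $X$-part $u$ has the label $\pi u=(s_1\cdot u,\,s_2\cdot u,\,s_3\cdot u)$. Moreover, the eight states $V'\ket b$ have different eigenvalue triples for the diagonal operators $Z^{s_k}$, so their supports are disjoint. The state $V\ket b=\pm D^\dagger V'\ket b$ has the same support as $V'\ket b$. Thus $V\ket{+++}$ and $V'\ket{+++}$ have equal supports, and $K=K'$.
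\end{proof}

Call $u_1,u_2,u_3\in K$ a \emph{frame} if their images under $\pi$ form a basis. The \emph{standard frame} consists of the $X$-parts of $CX_{c_1}C^\dagger$, $CX_{c_2}C^\dagger$ and $CZ_tC^\dagger$. The \emph{pattern} of a wire is the triple of bits that $u_1,u_2,u_3$ have on it. By Lemma~\ref{lem:code}, $|u_1u_2u_3|$ is odd, while all $|u_ku_l|$ and $|u_k|$ are even. So the pattern $111$ occurs an odd number of times in $J$. The same then follows for the patterns of weight two, and in turn for those of weight one. We conclude:
\begin{equation}\label{eq:seven}
\text{for every frame, all seven nonzero patterns occur in $J$.}
\end{equation}

Next we bound the entanglement that $C$ must create. For a set $A$ of wires with complement $\bar A$, let $K_A$ consist of the words of $K$ supported in $A$, and let $K|_A$ be the restriction of $K$ to $A$. Define
\[
\lambda(A)=\dim K-\dim K_A-\dim K_{\bar A}=\dim K|_A-\dim K_A .
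\]
This is the state-space dimension used in tree realizations of codes~\cite{forney}. The first expression shows that $\lambda(A)=\lambda(\bar A)$. The second shows that $\lambda$ is subadditive on disjoint sets and at most one on a single wire.

The support of $V\ket{+++}$ splits into $2^{\lambda(A)}$ cosets of $K_A+K_{\bar A}$. Strings in different cosets differ both on $A$ and on $\bar A$. The matrix of amplitudes across the cut is therefore block diagonal with $2^{\lambda(A)}$ nonzero blocks, and
\begin{equation}\label{eq:rank}
\text{the Schmidt rank of $V\ket{+++}$ between $A$ and $\bar A$ is at least $2^{\lambda(A)}$.}
\end{equation}

\begin{lemma}\label{lem:tree}
Place the wires on distinct vertices of a finite tree, possibly leaving some vertices empty. For an edge $e$, let $\lambda(e)$ be the value of $\lambda$ on the wires on one side of $e$. Then at some vertex the sum of $\lambda(e)$ over the incident edges is at least five.
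\end{lemma}

\begin{proof}
Root the tree. Choose a lowest vertex $o$ such that the set $A$ of wires in its subtree has $d=\dim\pi(K_A)\ge1$; the root has $d=3$, so $o$ exists. The subtrees of the children of $o$ have wire sets $A_1,A_2,\dots$ with $\pi(K_{A_i})=0$. Put $\lambda_i=\lambda(A_i)$, and suppose that $\lambda(A)+\sum_i\lambda_i\le4$. If $o$ is the root, then $\lambda(A)=0$.

Choose a frame with $u_1,\dots,u_d\in K_A$. For $v\in K_{\bar A}$ we have $u_1v=0$, so Lemma~\ref{lem:code} gives $\pi v\in\{0,\pi u_1\}$. Thus $\pi(K_A+K_{\bar A})$ has dimension $d$, and $\lambda(A)\ge3-d$. Also, $\bar A_i$ is the union of $\bar A$, the other $A_j$ and at most one wire at $o$, so $\lambda_i\le1+(4-\lambda_i)$. Together,
\[
\sum_i\lambda_i\le d+1,\qquad\lambda_i\le2 .
\]

For each $i$, fix a complement of $K_{A_i}$ in $K|_{A_i}$. It has dimension $\lambda_i$. Add to each $u_k$ a word of $K_{A_i}$ so that its restriction to $A_i$ lies in this complement. This changes neither $\pi u_k$ nor the bits outside $A_i$. For the new frame, the patterns on $A_i$ lie in a subspace of $\F^3$ of dimension at most $\lambda_i$.

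Outside $A$, the first $d$ bits of every pattern vanish. By~\eqref{eq:seven}, the other $8-2^{3-d}$ patterns occur in $A$. The wire at $o$ supplies at most one of them, so the subspaces must contain at least $7-2^{3-d}$. This fails in each case.
\begin{itemize}
\item If $d=1$, three patterns with first bit one are needed. A subspace of dimension at most $\lambda_i\le2$ contains at most $\lambda_i$ of them, giving at most two in total.
\item If $d=2$, five patterns are needed. The dimensions sum to at most three, giving at most $3+1=4$ nonzero patterns.
\item If $d=3$, six patterns are needed. The dimensions sum to at most four. With at most one plane, we get at most $3+1+1=5$ nonzero patterns. Two planes in $\F^3$ share a nonzero vector, so they also give at most five.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tone}]
Part (a) follows from~\eqref{eq:seven}, since $J$ has at least seven wires. The inverse of the circuit is also a Toffoli circuit of T-depth one. Every lower bound on $C$ therefore applies to the layers after the T layer too, and it suffices to bound $C$. We use the standard frame, for which~\eqref{eq:seven} gives $|u_k|\ge4$.

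\emph{(b)} Suppose that $C$ has at most two CNOT layers. It maps a one-wire Pauli operator to one of weight at most four. Equality requires the support to consist of two complete CNOT pairs of the second CNOT layer. So each $u_k$ is a union of such pairs and lies inside $J$. Then $|u_1u_2u_3|$ is even, a contradiction.

\emph{(c)} Suppose that $C$ has two layers, possibly empty, with multi-target CNOTs allowed. If layer 1 maps $Z_t$ to a product of $Z$'s, that product has weight at most two, and then $|u_3|\le2$. So layer 1 applies a one-qubit gate to $t$, layer 2 has a CNOT controlled by $t$, and $u_3$ marks the wires of this CNOT. After layer 1, the images of $X_{c_1}$ and $X_{c_2}$ act trivially on $t$, so layer 2 leaves their $X$-parts unchanged on these wires. The patterns $111$, $101$ and $011$ all occur. Hence, after layer 1, the two $X$-parts overlap and both have weight at least two. They can overlap only if $c_1$ and $c_2$ share a gate in layer 1. But then one of them is a target, and its $X$ operator keeps weight one, a contradiction.

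\emph{(d)} The state $V\ket{+++}$ is obtained by applying $C$ to a product state, and a CNOT across a cut at most doubles the Schmidt rank. By~\eqref{eq:rank}, each edge $e$ of the tree carries at least $\lambda(e)$ CNOTs of $C$. By Lemma~\ref{lem:tree}, some wire takes part in at least five CNOTs. So $C$ has at least five layers, and the depth is at least $5+1+5$.

\emph{(e)} Suppose that $C$ has at most seven CNOTs, and view them as the edges of a multigraph on the wires. Each $u_k$ is supported in the component of the corresponding data wire. By~\eqref{eq:seven}, these components coincide and contain $n\ge7$ wires. The state is a product between this component and the other wires, so $K$ splits as a direct sum. Discard the other wires. The remaining summand contains the frame, and the statements above hold for it unchanged. Let $g\le7$ be the number of remaining CNOTs.

Build a graph $N$ as follows. For each wire, take a path through its CNOT ends in time order, ending in an additional \emph{terminal} vertex. Join the two ends of each CNOT by an edge. Then $N$ is connected, has maximum degree at most three, and has $2g+n$ vertices and $3g$ edges. So it has $g-n+1\le1$ independent cycles. A CNOT is a sum of two product operators, so $N$ is a tensor network for the state in which every edge has dimension two. By~\eqref{eq:rank}, if deleting $m$ edges separates the terminals of $A$ from the other terminals, then $\lambda(A)\le m$.

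If $N$ is a tree, this gives $\lambda(e)\le1$ for all edges, which contradicts Lemma~\ref{lem:tree}. Thus $N$ has exactly one cycle, and $g=n=7$. Every wire now lies in $J$, and each nonzero pattern occurs once. By Lemma~\ref{lem:code}, $K$ is a self-orthogonal code of length seven, so it has dimension three and is spanned by the frame. Hence $\lambda(A)=r(A)+r(\bar A)-3$, where $r$ denotes the rank of the patterns on a set. Any four distinct nonzero patterns have rank three, so $\lambda(A)=r(A)$ when $A$ has at most three wires.

Each vertex on the cycle has at most one further edge, which leads into a binary tree. If such a tree contained two or more terminals, a minimal subtree with this property would contain exactly two. They would be cut off by one edge, although two wires have $\lambda=2$. So the seven terminals are attached to distinct vertices of the cycle. Let $p_1,\dots,p_7$ be their patterns in cyclic order. Any three consecutive terminals are cut off by two edges, so their patterns are linearly dependent. Then $p_1+p_2+p_3=0=p_2+p_3+p_4$, and $p_1=p_4$, a contradiction. Therefore $C$ has at least eight CNOTs.
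\end{proof}

\subsection{Scope and future work}

Theorems~\ref{thm:circuits}, \ref{thm:depth} and~\ref{thm:tone} settle the depth of the unitary Toffoli gate on the square lattice, and all the listed costs at T-depth one. Circuits of higher T-depth can use fewer CNOTs and ancillae~\cite{amy,nakanishi}, and may be preferable when two-qubit errors dominate. Our bounds do not cover circuits with measurements, and with multi-target CNOTs we have proved optimality only at T-depth one. The circuit of Fig.~\ref{fig:line} runs on any seven-qubit path of the heavy-hex lattice. That lattice has cycles, so Theorem~\ref{thm:tone}(d) does not apply to it, and it remains open whether its cycles allow T-depth one at a depth below eleven.

\end{document}
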